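\documentclass[preprint]{jpsj3}
\usepackage{bm}

\title{Rigorous Bounds on the Ground-State Phase Boundary of Spin-1/2 Heisenberg Antiferromagnets on Diamond-Like Decorated Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abst{We study the spin-$\frac12$ Heisenberg antiferromagnet on a diamond-like decorated square lattice, where $\lambda$ is the ratio of the diagonal coupling of a diamond to its side coupling.
The tetramer-dimer states are known to be the exact ground states for $1<\lambda<2$.
The accepted lower end of this phase, $\lambda_{\rm c}\simeq0.974$, comes from comparing a few candidate states.
Using a valence-bond representation, we bound the energies of all arrangements of triplet diamonds at once and prove $0.9730\le\lambda_{\rm c}\le0.9756$, with no assumption on the competing phases.
Above this interval, the tetramer-dimer states are the only ground states up to $\lambda=2$, and they are protected by a gap.
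Below it, the spontaneous magnetization is at least a fraction $(0.9730-\lambda)/(0.9756-\lambda)$ of the Lieb--Mattis value.
Nonmagnetic intermediate phases and the chain and square ferrimagnetic states are excluded.
We also obtain bounds for the honeycomb and cubic lattices, and $\lambda_{\rm c}=1-1/[2z(z+1)]+O(z^{-4})$ for coordination number $z$.}

\begin{document}
\maketitle

\section{Introduction}\label{sec:1}

Exact ground states are rare in frustrated quantum magnetism,\cite{book} and lattices built from diamond units are among the few places where they occur.
The simplest example is the diamond chain of Takano {\it et al.},\cite{TKS} whose ground state depends on the ratio $\lambda$ of the diagonal coupling to the side coupling.
With decreasing $\lambda$, the dimer-monomer (DM) state gives way to the tetramer-dimer state at $\lambda=2$, and this in turn to a ferrimagnetic state at $\lambda\simeq0.909$.

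When every link of a square lattice is replaced by a diamond, each dimer covering of the lattice gives a tetramer-dimer state.
These macroscopically degenerate tetramer-dimer (MDTD) states provide a realization of the quantum dimer model.\cite{HOF16}
Morita and Shibata\cite{MS} proved, by a decomposition of the Anderson type,\cite{And} that they are the only ground states for $1<\lambda<2$.
That argument cannot pass $\lambda=1$, and the region $\lambda<1$ was left open.

Hirose, Oguchi, and Fukumoto\cite{HOF} estimated the lower boundary as $\lambda_{\rm c}=0.974$ from the crossing of the MDTD energy with the modified spin-wave energy of the ferrimagnetic state.
They tested two other arrangements of triplet diamonds, the chain and square ferrimagnetic states, and assumed that no further phase appears.
A quantum Monte Carlo (QMC) calculation\cite{QMC} located the same crossing at $0.9739$.
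Later work has treated magnetic fields,\cite{Caci} thermodynamics,\cite{Karl24} and the decorated honeycomb lattice.\cite{Karl26,Honey}
The three-phase picture is supported by these numerical studies.
However, a square lattice of $N$ sites has $2^{2N}$ arrangements of triplet diamonds, and to our knowledge the best bound that covers all of them is still $\lambda_{\rm c}\le1$.

In this paper, we remove the assumption on the competing phases.
For every periodic square lattice of even side $L\ge4$, we prove
\begin{align}
0.9730\le\lambda_{\rm c}\le0.9756 .
\label{eq:main}
\end{align}
We also prove that the system is ferrimagnetic below this interval, with an explicit lower bound on the magnetization.
All the numbers are values of closed formulas given in the text.
We do not prove that the transition is a single jump to the state in which every diamond is a triplet; that state is shown to be the exact ground state only for $\lambda\le0.39$.

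Our tools are the action of singlet projectors on valence-bond states, familiar from loop representations\cite{AN} and projector QMC,\cite{VB} the local-energy inequality of Barta and Collatz,\cite{Barta} and the variational formula of Donsker and Varadhan.\cite{DV}
The new step is to combine them into an inequality between the energy and the spin of an arbitrary triplet cluster, which is nearly saturated by the whole lattice.

In Sect.~2, we define the model and its valence-bond representation.
In Sect.~3, we bound the energies of the competing states.
The phase diagram is deduced in Sect.~4, and Sect.~5 is a summary.

\section{Hamiltonian and Valence-Bond Representation}\label{sec:2}

Let $\Lambda$ be a connected lattice with $N$ sites and coordination number $z$, which has no triangles or multiple links and admits a dimer covering.
Each site $v$ carries an edge spin $\bm S_v$.
Each link $uv$ carries two diagonal spins, whose sum is $\bm X_{uv}$.
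All the spins have $S=\frac12$.
In units of the side coupling, the Hamiltonian is
\begin{align}
\mathcal H=\sum_{uv\in\Lambda}\left[(\bm S_u+\bm S_v)\cdot\bm X_{uv}+\frac\lambda2\bm X_{uv}^2\right].
\label{eq:H}
\end{align}

Every $\bm X_{uv}^2$ is conserved, so a sector is specified by the set $G$ of triplet links.
Singlet links decouple, and we call the connected components of $G$ clusters.
Let $d_v$ be the number of links of $G$ at $v$, and let $N_0$ be the number of sites with $d_v=0$.
We denote the set of the $2d_v$ diagonal spins on these links by $I_v$, and their sum by $\bm L_v$.
For $d_v\ge1$, the lowest eigenvalue of $\bm S_v\cdot\bm L_v$ is $-(d_v+1)/2$.
We therefore write the lowest energy in the sector as
\begin{align}
E(G)=\lambda|G|-\sum_{v:\,d_v\ge1}\frac{d_v+1}{2}+\delta(G),\qquad\delta(G)\ge0,
\label{eq:delta}
\end{align}
and define
\begin{align}
M(G)=\sum_{v:\,d_v\ge1}\frac{d_v-1}{2}.
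\end{align}
Both $\delta$ and $M$ are additive over clusters.
Using $|G|=\frac12\sum_vd_v$, we obtain
\begin{align}
F(G)\equiv E(G)-\frac N2(\lambda-2)=\delta(G)-(1-\lambda)M(G)+\left(1-\frac\lambda2\right)N_0 .
\label{eq:F}
\end{align}

For the rest of this section, $G$ is a single cluster.
Consider
\begin{align}
\mathcal K=\sum_v\left(\bm S_v\cdot\bm L_v+\frac{d_v+1}{2}\right),
\end{align}
acting on the spins of the cluster without the triplet constraint.
This is a connected bipartite antiferromagnet, in which the diagonal spins outnumber the edge spins by $2M(G)$.
By the Marshall--Lieb--Mattis theorem,\cite{MLM} its ground states form one multiplet of spin $M(G)$.
Moreover, the member $|\psi\rangle$ with $S^z=M(G)$ has strictly positive amplitudes in the Ising basis of that subspace, apart from a factor $-1$ for each up edge spin.
Exchanging the two diagonal spins of a link commutes with $\mathcal K$ and preserves this sign rule, so it leaves $|\psi\rangle$ invariant.
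Thus, all the diagonals are triplets, and $\mathcal K|\psi\rangle=\delta(G)|\psi\rangle$.

A configuration $\pi$ assigns to each site $v$ a diagonal spin $\pi(v)$ anywhere in the cluster, different sites receiving different spins.
We associate with it the valence-bond state
\begin{align}
|\pi\rangle=\prod_v\left(|\!\downarrow\rangle_v|\!\uparrow\rangle_{\pi(v)}-|\!\uparrow\rangle_v|\!\downarrow\rangle_{\pi(v)}\right)\prod_{k\ {\rm unassigned}}|\!\uparrow\rangle_k .
\end{align}
It has $S^z=M(G)$ and obeys the same sign rule, so that
\begin{align}
h(\pi)\equiv\langle\pi|\psi\rangle>0 .
\end{align}
We call $v$ {\it short} if $\pi(v)\in I_v$ and {\it long} otherwise.
We set $b_v=0$ and $b_v=1$ in these two cases, and $b(\pi)=\sum_vb_v$.

For $k\in I_v$, the {\it move} $(v,k)$ produces a configuration $\pi^{vk}$ by assigning $k$ to $v$.
If $k$ was held by another site $x$, then $x$ is {\it displaced} and receives the former spin of $v$.
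For $k=\pi(v)$, we have $\pi^{vk}=\pi$.
The singlet projector $P_{vk}=\frac14-\bm S_v\cdot\bm s_k$, with $\bm s_k$ the diagonal spin $k$, acts as
\begin{align}
P_{vk}|\pi\rangle=\begin{cases}|\pi\rangle,&k=\pi(v),\\ \frac12|\pi^{vk}\rangle,&k\ne\pi(v).\end{cases}
\end{align}
Since $\mathcal K=\sum_v(d_v+\frac12-\sum_{k\in I_v}P_{vk})$, the relation $\langle\pi|\mathcal K|\psi\rangle=\delta(G)h(\pi)$ becomes
\begin{align}
2\delta(G)=b(\pi)+\sum_v\sum_{k\in I_v}\left[1-\frac{h(\pi^{vk})}{h(\pi)}\right].
\label{eq:eig}
\end{align}
This holds for every $\pi$. Linear independence of the states $|\pi\rangle$ is not required.

Finally, we introduce some terms.
Let $\ell(x)$ be the link containing $\pi(x)$.
The ends of $\ell(x)$ other than $x$ are the {\it targets} of $x$, and we write $x\to v$ if $v$ is one of them.
A site can be displaced only by its targets.
A short site has one target, which is its neighbor.
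A long site has two targets, which are adjacent and hence have no common neighbor.
Two sites are {\it partners} if each is a target of the other.
Note that a site $x$ displaced by $v$ is short afterward if and only if $v$ was its partner.

\section{Calculation of Ground-State Energies}\label{sec:3}

In this section, we recall the DM and MDTD states, bound $\delta(G)$ from below for all $G$, and bound it from above for the ferrimagnetic sector $G=\Lambda$.
We then treat the chain and square ferrimagnetic states and the region of small $\lambda$.

\subsection{DM and MDTD state case}

For $\lambda>2$, Eq.~(\ref{eq:delta}) gives $E(G)>0$ unless $G$ is empty, which is the DM sector.
Henceforth, we assume $\lambda<2$.

A cluster with one link has $\delta=M=0$.
Its ground state is the tetramer singlet, with an excitation gap of 1.
The sectors with $M=N_0=0$ are exactly the dimer coverings of $\Lambda$, and their lowest states are the MDTD states, with $F=0$.
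Thus, $F(G)$ is the energy measured from the MDTD energy.
The inequality $\delta\ge0$ gives the result of Morita and Shibata for $\lambda>1$.
To go below $\lambda=1$, we need a bound of the form $\delta(G)\ge\epsilon M(G)$.

\subsection{General cluster case}\label{sec:lower}

We show that, for every $G$ with $d_v\le z$,
\begin{align}
\delta(G)\ge\epsilon_{\rm l}M(G),
\label{eq:lower}
\end{align}
with $\epsilon_{\rm l}$ given in Table~\ref{tab:1}.
It is enough to consider one cluster.
For a positive function $\phi$ of the configuration, define the local energy
\begin{align}
\mathcal E(\pi)=b(\pi)+\sum_v\sum_{k\in I_v}\left[1-\frac{\phi(\pi^{vk})}{\phi(\pi)}\right].
\end{align}
Evaluating Eq.~(\ref{eq:eig}) at a maximum of $h/\phi$ gives $2\delta(G)\ge\min_\pi\mathcal E(\pi)$.
Hence, it suffices to divide $\mathcal E(\pi)$ among the sites so that each site $x$ receives at least $(d_x-1)\epsilon_{\rm l}$.

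We choose parameters with $1<\rho\le r$ and $\rho^2\le\theta$.
A pair of partners has weight $r$ if both are short, and weight $\rho$ otherwise.
We take
\begin{align}
\phi(\pi)=\theta^{-b(\pi)}\prod_{\rm pairs}({\rm weight}),
\end{align}
and put
\begin{align}
\gamma=2-r-\rho/\theta,
\end{align}
which will be positive.
Let $w_v$ be the product of the weights of the pairs containing $v$.

A move $(v,k)$ with $k$ on $\ell(v)$ leaves $\phi$ unchanged.
We call the other moves {\it active}.
A short site has $2(d_v-1)$ active moves, and a long site has $2d_v$.
Consider an active move with $k$ on the link $vu$, and let $x$ be the displaced site, if there is one.
Afterward, $v$ is short and has the target $u$.
Only the factors of $\phi$ involving $v$ or $x$ change, so that
\begin{align}
\frac{\phi(\pi^{vk})}{\phi(\pi)}=R_vCK,\qquad R_v=\frac{\theta^{b_v}}{w_v}.
\end{align}
Here, $C$ is the weight of the pair $\{v,u\}$ formed if $u\ne x$ and $u\to v$; otherwise, $C=1$.
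The factor $K$ contains the change in $\theta^{-b_x}$, the loss of the old pairs of $x$ not containing $v$, and all the new pairs of $x$.
If no site is displaced, $K=1$.
A new partner of $x$ other than $v$ must be a site $y$ with $v\to y\to x$ before the move.
We write
\begin{align}
1-R_vCK=(1-R_v)-R_v(C-1)-R_vC(K-1),
\label{eq:three}
\end{align}
and assign the first term to $v$, the second to $u$, and the third to $x$.
Each long site also receives its own contribution 1 to $b(\pi)$.

First, we consider a short site $x$ with the target $v$.
Its first terms add up to $2(d_x-1)(1-1/w_x)$.
Its second and third terms come from the two moves of $v$ on the link $vx$.
If these are active, one has $C=r$, and the other displaces $x$ and has $C=1$.
There are three cases.

(i) If $v$ is a short partner, neither move is active.

(ii) If $v$ is a long partner, then $R_v\le\theta/\rho$.
The displaced site $x$ stays short and has at most one new partner, so $K\le r$.
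The two terms add up to at least $-2\theta(r-1)/\rho$.

(iii) If $v$ is not a partner, $x$ becomes long, and $K=\rho^j/\theta$, where $j\le2$ is the number of its new partners.
For $j\le1$, the two terms add up to at least $R_v[1-\rho/\theta-(r-1)]=R_v\gamma$.
For $j=2$, there is a further loss of $R_v\rho(\rho-1)/\theta\le\rho(\rho-1)$.
In that case, both ends of $\ell(v)$ become partners of $x$, and they cannot both be neighbors of $x$.
Thus, one of them is a long site $y\ne v$ with $y\to x$, and we charge the loss to $y$.
Note that $x$ is a short target of $y$ and not its partner, and that $x$ makes at most one such charge.

In case (iii), we have $R_v\ge\theta/\rho^2\ge1$ if $v$ is long.
If $v$ is short, we raise $R_v\gamma$ to $\gamma$ by charging $\gamma(1-1/w_v)$ to $v$.
A short site $v$ is charged in this way at most $d_v-1$ times, once for each of its links other than $\ell(v)$.
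After these transfers, a short site $x$ holds at least
\begin{align}
\begin{cases}
\gamma,&\mbox{with no partner},\\
(d_x-1)(2-\gamma)(1-1/r),&\mbox{with a short partner},\\
(d_x-1)(2-\gamma)(1-1/\rho)-2\theta(r-1)/\rho,&\mbox{with a long partner}.
\end{cases}
\end{align}
The first two are at least $(d_x-1)\epsilon_{\rm l}$ if
\begin{align}
\gamma\ge(z-1)\epsilon_{\rm l},\qquad \gamma'\equiv(2-\gamma)(1-1/r)\ge\epsilon_{\rm l}.
\label{eq:condA}
\end{align}
The third falls short by at most
\begin{align}
D=\frac{2\theta(r-1)}{\rho}+(z-1)\max\left\{0,\ \epsilon_{\rm l}-(2-\gamma)\left(1-\frac1\rho\right)\right\},
\end{align}
which we charge to the long partner.

Next, we consider a long site $x$ with $m\in\{0,1,2\}$ partners.
Its contribution to $b(\pi)$ and its first terms add up to
\begin{align}
1-2d_x(\theta\rho^{-m}-1)\ge1-2z(\theta\rho^{-m}-1).
\end{align}
Its second terms arise only from a target $v$ adjacent to $x$, and there is at most one such target.
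The two moves of $v$ on the link $vx$ have $C=\rho$ and cost at most $2\theta(\rho-1)$ together.
If $x$ has a short partner, this partner is the adjacent target, the two moves are not active, and the cost is absent.
Each target $v$ gives $x$ at most one third term, for which we use $C\le r$.
Again, there are three cases.

(iv) If $v$ is not a partner, then $m\le1$, $x$ stays long, and $K=\rho^{j-m}$, where $j$ is at most the number of targets of $v$.
For a long $v$, the cost is at most
\begin{align}
U_m=\theta r(\rho^{2-m}-1).
\end{align}
For a short $v$, we have $R_v\le1$ and $j\le1$.
Including the charge from (iii), the cost is at most $r(\rho^{1-m}-1)+\rho(\rho-1)\le U_m$.

(v) If $v$ is a long partner, then $R_v\le\theta/\rho$.
The site $x$ becomes short, loses $m-1$ other pairs, and gains at most one, so $K\le\theta r\rho^{1-m}$.
The cost is at most
\begin{align}
V_m=\frac{\theta r}{\rho}(\theta r\rho^{1-m}-1).
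\end{align}

(vi) If $v$ is a short partner, then $R_v=1/\rho$.
The site $x$ moves to the link $vx$ and gains no pair, so $K=\theta\rho^{1-m}$.
Including the charge $D$ and refunding the absent second terms, the cost is at most
\begin{align}
W_m=\frac r\rho(\theta\rho^{1-m}-1)+D-2\theta(\rho-1).
\end{align}
This case occurs for at most one target.

Therefore, every long site holds at least $(z-1)\epsilon_{\rm l}$ if $W_m\le V_m$ for $m=1,2$, and if
\begin{align}
\Gamma_m\equiv1-2z(\theta\rho^{-m}-1)-2\theta(\rho-1)-(2-m)U_m-mV_m\ge(z-1)\epsilon_{\rm l}
\label{eq:condB}
\end{align}
for $m=0,1,2$.
Table~\ref{tab:1} lists parameters that satisfy these conditions and Eq.~(\ref{eq:condA}).
This proves Eq.~(\ref{eq:lower}).

\begin{table}[h]
\caption{Parameters for the lower bound. The first five rows are exact, and the others are rounded down.}
\label{tab:1}
\begin{center}
\begin{tabular}{cccc}
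\hline
 &$z=3$&$z=4$&$z=6$\\
\hline
$\epsilon_{\rm l}$&0.0400&0.0244&0.0117\\
$(z-1)\epsilon_{\rm l}$&0.0800&0.0732&0.0585\\
$\theta$&1.1330&1.1064&1.0753\\
$r$&1.0213&1.0129&1.0061\\
$\rho$&1.0175&1.0110&1.0056\\
\hline
$\gamma$&0.0806&0.0733&0.0587\\
$\gamma'$&0.04002&0.02453&0.01177\\
$\Gamma_0$&0.0806&0.0748&0.0600\\
$\Gamma_1$&0.0803&0.0746&0.0620\\
$\Gamma_2$&0.0820&0.0755&0.0645\\
$V_1-W_1$&0.023&0.012&0.007\\
$V_2-W_2$&0.020&0.011&0.006\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Ferrimagnetic state case}\label{sec:upper}

For $G=\Lambda$, we have $M(\Lambda)=(z-1)N/2$.
We show that
\begin{align}
\delta(\Lambda)\le\epsilon_{\rm u}M(\Lambda),
\label{eq:upper}
\end{align}
with $\epsilon_{\rm u}$ given in Table~\ref{tab:2}.

Let $\Psi(\alpha)=\alpha\ln\alpha-\alpha+1$.
For $R,\alpha>0$, we have $1-R\le\Psi(\alpha)-\alpha\ln R$.
Consider a Markov process in which each move occurs at a rate $\alpha(\pi;v,k)>0$, and let $\langle\cdots\rangle$ be the average in a stationary distribution.
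We apply the inequality to each term of Eq.~(\ref{eq:eig}) and take the average.
The terms $\alpha\ln[h(\pi^{vk})/h(\pi)]$ add up to the mean rate of change of $\ln h$, which vanishes.
Thus,
\begin{align}
2\delta(\Lambda)\le\Bigl\langle b(\pi)+\sum_v\sum_{k\in I_v}\Psi\bigl(\alpha(\pi;v,k)\bigr)\Bigr\rangle .
\label{eq:DV}
\end{align}

We call a move {\it lengthening} if it turns a short site into a long one.
Such a move displaces a short site that has no partner, and $v$ has at most one lengthening move on each of its links.
With a parameter $\tau>1$, we give the move $(v,k)$ the rate $\tau^{b_v-1}$ if it is lengthening, and $\tau^{b_v}$ otherwise.
We divide the sites into five classes, with mean fractions $f_1,\dots,f_5$:
\begin{center}
\begin{tabular}{ll}
$f_1$:&short, with no partner and a short target;\\
$f_2$:&short, with no partner and a long target;\\
$f_3$:&short, with a long partner;\\
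$f_4$:&short, with a short partner;\\
$f_5$:&long.
\end{tabular}
\end{center}
Let $qN$ be the mean number of ordered pairs of long partners.
Each site of class 1 or 2 is subject to exactly one lengthening move, whose rate is $1/\tau$ or 1, respectively.
Equation~(\ref{eq:DV}) then reads
\begin{align}
\frac{2\delta(\Lambda)}{N}\le\mathcal C(f)\equiv f_5+(2zf_5-f_2)\Psi(\tau)+f_1\Psi(1/\tau).
\label{eq:cost}
\end{align}
In a stationary state, each kind of object is created and destroyed at the same mean rate.
We use four such balances, counting the rates per site.

(a) Long sites are created at the rate $f_1/\tau+f_2$.
They become short by their own moves at the rate $\tau(2zf_5-f_2)+f_2$, and by displacement at the rate $f_3+\tau q$.
Hence,
\begin{align}
f_1/\tau=\tau(2zf_5-f_2)+f_3+\tau q .
\label{eq:a}
\end{align}

(b) A pair of short partners is created when the target of a site $x$ of class 1, 2, or 3 takes the other diagonal spin of $\ell(x)$.
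This move is not lengthening, because that spin is free or held by a long site.
The pair is destroyed only by the active moves of its members, whose rates are at most 1.
Hence,
\begin{align}
2(z-1)f_4\ge f_1+\tau(f_2+f_3).
\label{eq:b}
\end{align}

(c) A pair of one short and one long partner is created whenever a site of class 1 is displaced.
It can be destroyed only by the $2z$ moves of the long member, the $2(z-1)$ active moves of the short member, or the displacement of the long member by its other target.
Hence,
\begin{align}
[(2z+1)\tau+2(z-1)]f_3\ge f_1/\tau .
\label{eq:c}
\end{align}

(d) Consider the relations $x\to y$ with $x$ short and $y$ long, whose density is $f_2+f_3$.
Each is destroyed by any move of $y$ and by any active move of $x$.
The total rate of these moves is at least $z(1+\tau)+(z-1)(1+1/\tau)\ge4z-2$.
Such a relation is created in one of three ways:
\begin{itemize}
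\item The site $x$ moves onto the link $xy$, and $y$ is already long. The rate is at most $2\tau(zf_5-f_2-f_3)$.
\item The site $y$ becomes long. Then $x$ is either the moving site, which contributes $f_1/\tau+f_2$, or an unmoved site of class 1, which contributes at most $f_1$.
\item The site $x$ is displaced by a partner. This partner must be long, since otherwise it would itself be the new, short target of $x$. The rate is at most $\tau(f_3+q)$.
\end{itemize}
Adding these rates and eliminating $2zf_5+q$ with Eq.~(\ref{eq:a}), we obtain
\begin{align}
(4z-3+\tau)f_2+(4z-1+\tau)f_3\le(1+2/\tau)f_1 .
\label{eq:d}
\end{align}

Put $A=(z-1)\epsilon_{\rm u}<1$.
Since $\sum_if_i=1$, it remains to show that $\mathcal C(f)-A\sum_if_i\le0$.
This linear form increases with $f_5$ and decreases with $f_4$.
We eliminate these two variables using Eq.~(\ref{eq:a}) with $q\ge0$, and Eq.~(\ref{eq:b}).
The coefficient of $f_3$ is then negative, and that of $f_2$ is
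\begin{align}
a=\frac{1+2z\Psi(\tau)-A}{2z}-\Psi(\tau)-A-\frac{\tau A}{2(z-1)} .
\end{align}
If $a\ge0$, we eliminate $f_2$ using Eq.~(\ref{eq:d}), which keeps the coefficient of $f_3$ negative, and then $f_3$ using Eq.~(\ref{eq:c}).
The result is $f_1[\mathcal C(f^*)-A\sum_if_i^*]$, where $f_1^*=1$ and
\begin{align}
f_3^*&=\frac{1}{\tau[(2z+1)\tau+2z-2]},&
f_2^*&=\frac{1+2/\tau-(4z-1+\tau)f_3^*}{4z-3+\tau},\notag\\
f_4^*&=\frac{1+\tau(f_2^*+f_3^*)}{2(z-1)},&
f_5^*&=\frac{1/\tau+\tau f_2^*-f_3^*}{2z\tau}.
\end{align}
Thus, Eq.~(\ref{eq:upper}) holds if $a\ge0$ and $A\ge A^*\equiv\mathcal C(f^*)/\sum_if_i^*$.
Both conditions are met in Table~\ref{tab:2}.

\begin{table}[h]
\caption{Parameters for the upper bound. The first three rows are exact, and the others are rounded to the nearest last digit.}
\label{tab:2}
\begin{center}
\begin{tabular}{cccc}
\hline
 &$z=3$&$z=4$&$z=6$\\
\hline
$\epsilon_{\rm u}$&0.0471&0.0270&0.0124\\
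$A$&0.0942&0.0810&0.0620\\
$\tau$&1.125&1.100&1.070\\
\hline
$f_2^*$&0.18471&0.13459&0.08737\\
$f_3^*$&0.07485&0.05718&0.03909\\
$f_4^*$&0.32300&0.20182&0.11353\\
$f_5^*$&0.15138&0.11363&0.07702\\
$A^*$&0.09414&0.08071&0.06167\\
$a$&0.030&0.019&0.010\\
\hline
\end{tabular}
\end{center}
\end{table}

For the square lattice, the sector $G=\Lambda$ is the mixed spin-$(\frac12,1)$ antiferromagnet on the Lieb lattice.
Equations~(\ref{eq:lower}) and (\ref{eq:upper}) give
\begin{align}
-2.4634\le\frac{E(\Lambda)}{N}-2\lambda\le-2.4595 .
\end{align}
This interval contains the spin-wave value\cite{HOF} $-2.461$ and the QMC value\cite{QMC} $-2.4608$.

\subsection{Chain and square ferrimagnetic state case}\label{sec:chain}

On the square lattice, consider any sector other than a dimer covering in which $d_v\le3$ for all $v$.
This includes the chain and square ferrimagnetic states of Ref.~\citen{HOF}, as well as separated two-leg ladders and brick-wall patterns.
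Equation~(\ref{eq:lower}) applies with $z=3$, so that
\begin{align}
F(G)\ge(\lambda-0.96)M(G)+(1-\lambda/2)N_0,\qquad M(G)\le N .
\end{align}
For $0.96<\lambda<2$, this is positive.
For $\lambda\le0.96$, Eq.~(\ref{eq:upper}) gives
\begin{align}
F(G)\ge(\lambda-0.96)N>\tfrac32(\lambda-0.973)N\ge F(\Lambda).
\end{align}
Therefore, none of these sectors contains a ground state for any $\lambda<2$.

\subsection{Small-$\lambda$ case}\label{sec:small}

We show that $G=\Lambda$ is the unique lowest sector of the square lattice for $\lambda\le0.39$.
Suppose that a link $uv$ is missing from $G$, so that $d_u,d_v\le3$.
Let $\mathcal H_G$ be the Hamiltonian in the sector $G$, and let $\varrho$ be the uniform mixture of its ground states.
We make $uv$ a triplet and put $\bm\Sigma=\bm S_u+\bm S_v$ and $Q=\bm X_{uv}\cdot\bm\Sigma$.
In this subsection, averages are taken in $\varrho\otimes\frac13\bm 1$.

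After a rotation of all the edge spins by $180^\circ$ about the $z$ axis, $e^{-\beta\mathcal H_G}$ has nonnegative matrix elements in the $S^z$ basis.
Letting $\beta\to\infty$, we obtain $\langle S_u^xS_v^x\rangle\ge0$, and isotropy gives $\langle\bm\Sigma^2\rangle\ge\frac32$.
The operator $Q$ vanishes on the singlet of $\bm\Sigma$.
On the triplet, it has the eigenvalues $-2$, $-1$, and $1$, with multiplicities 1, 3, and 5.
Hence,
\begin{align}
\langle Q\rangle=0,\qquad\langle Q^2\rangle=\tfrac23\langle\bm\Sigma^2\rangle\equiv\mu\ge1,\qquad\langle Q^3\rangle=-\mu/2 .
\end{align}
The double-commutator sum rule gives
\begin{align}
\langle Q[\mathcal H_G-E(G)]Q\rangle=\frac13\sum_{i=x,y,z}\langle[\Sigma^i,[\mathcal H_G,\Sigma^i]]\rangle
=-\frac23\langle\bm S_u\cdot\bm L_u+\bm S_v\cdot\bm L_v\rangle\le\frac83 .
\end{align}
Applying $1-tQ$ to the reference state, we obtain
\begin{align}
E(G\cup\{uv\})-E(G)\le\frac{\lambda+\frac83t^2-\mu\left[2t+\left(\frac12-\lambda\right)t^2\right]}{1+\mu t^2}.
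\end{align}
For $t=0.39$ and $\lambda\le0.39$, the numerator is at most $\lambda-2t+(\lambda+\frac{13}{6})t^2<0$.
Thus, adding a missing link always lowers the energy.

\section{Ground-State Energy and Phase Diagram}\label{sec:4}

Every $F(G)$ is linear in $\lambda$.
The values of $\lambda$ at which the MDTD states are ground states therefore form an interval $[\lambda_{\rm c},2]$.
This defines $\lambda_{\rm c}$ without reference to any candidate state.
Put $\lambda_+=1-\epsilon_{\rm l}$ and $\lambda_-=1-\epsilon_{\rm u}$.
From Eqs.~(\ref{eq:F}), (\ref{eq:lower}), and (\ref{eq:upper}), we obtain
\begin{align}
F(G)&\ge(\lambda-\lambda_+)M(G)+(1-\lambda/2)N_0\quad\mbox{for all }G,\label{eq:F1}\\
F(\Lambda)&\le(\lambda-\lambda_-)M(\Lambda).\label{eq:F2}
\end{align}

For $\lambda_+<\lambda<2$, a sector that is not a dimer covering has $M\ge\frac12$ or $N_0\ge1$.
Hence, the MDTD states are the only ground states, and the gap above them is at least $\frac12\min(\lambda-\lambda_+,\,2-\lambda)$, independently of $N$.
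For $\lambda<\lambda_-$, the ferrimagnetic state lies below them.
Thus, $\lambda_-\le\lambda_{\rm c}\le\lambda_+$, that is,
\begin{align}
0.9529\le\lambda_{\rm c}\le0.9600&\qquad\mbox{(honeycomb lattice)},\notag\\
0.9730\le\lambda_{\rm c}\le0.9756&\qquad\mbox{(square lattice)},\\
0.9876\le\lambda_{\rm c}\le0.9883&\qquad\mbox{(simple cubic lattice)}.\notag
\end{align}

For $\lambda<\lambda_{\rm c}$, let $G_0$ be any lowest sector.
Each of its clusters carries its Lieb--Mattis spin, so the magnetization in an infinitesimal field is at least $M(G_0)$.
Equation~(\ref{eq:F1}) gives
\begin{align}
M(G_0)\ge\frac{|F(G_0)|}{\lambda_+-\lambda}>0 .
\end{align}
Consequently, any phase whose energy per site is lower than the MDTD value has a macroscopic magnetization.
There is no nonmagnetic intermediate phase, even between $\lambda_-$ and $\lambda_+$.
For $\lambda<\lambda_-$, we combine this bound with $F(G_0)\le F(\Lambda)$ and Eq.~(\ref{eq:F2}) to obtain
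\begin{align}
\frac{M(G_0)}{M(\Lambda)}\ge\frac{\lambda_--\lambda}{\lambda_+-\lambda}.
\label{eq:mag}
\end{align}
On the square lattice, the magnetization therefore exceeds 53\% of the Lieb--Mattis value $3N/2$ at $\lambda=0.97$, 89\% at $\lambda=0.95$, and 96\% at $\lambda=0.9$.

Finally, we consider large $z$ and write $\eta=1/z$.
In Sect.~\ref{sec:lower}, we take
\begin{align}
r=\rho=1+\frac{\eta^2}{4}+\kappa\eta^3,\qquad\theta=1+\frac\eta2-\frac{\eta^2}{4}-\kappa\eta^3,\qquad\epsilon_{\rm l}=\frac{\gamma}{z-1},
\end{align}
with a constant $\kappa>0$.
Expansion gives
\begin{align}
\gamma&=\tfrac12\eta-\eta^2+O(\eta^3),&\gamma'-\epsilon_{\rm l}&=(2\kappa+\tfrac38)\eta^3+O(\eta^4),\notag\\
V_m-W_m&=\tfrac12\eta^2+O(\eta^3),&\Gamma_m&=\tfrac12\eta+[2(1+m)\kappa+c_m]\eta^2+O(\eta^3),
\end{align}
where the constants $c_m$ do not depend on $\kappa$.
For a sufficiently large fixed $\kappa$, all the conditions hold at large $z$.
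In Sect.~\ref{sec:upper}, we take $\tau=1+\eta/2$ and $A=A^*$.
Then $f_2^*$ and $f_4^*$ are both $\frac12\eta+O(\eta^2)$, while $f_3^*=\frac14\eta+O(\eta^2)$ and $f_5^*=\frac12\eta-\frac38\eta^2+O(\eta^3)$.
These give
\begin{align}
A^*=\tfrac12\eta-\eta^2+O(\eta^3),\qquad a=\tfrac12\eta^2+O(\eta^3)>0 .
\end{align}
The two bounds agree to this order, and we conclude that
\begin{align}
\lambda_{\rm c}=1-\frac{1}{2z(z+1)}+O(z^{-4}),
\end{align}
uniformly over the lattices defined in Sect.~\ref{sec:2}.

\section{Summary}\label{sec:5}

We bounded the ground-state energies of all the sectors of the spin-$\frac12$ Heisenberg antiferromagnet on diamond-like decorated lattices.
For the square lattice, the MDTD states are the only ground states for $0.9756<\lambda<2$, and they are not ground states for $\lambda<0.9730$.
The estimate $\lambda_{\rm c}=0.974$ is thus correct to within $0.002$, whatever other cluster states may exist.
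Below $\lambda_{\rm c}$, the ground state is magnetic, and its magnetization obeys Eq.~(\ref{eq:mag}) for $\lambda<0.9730$.
The same inequalities determine $\lambda_{\rm c}=0.988$ to three decimal places for the simple cubic lattice, and give its expansion through order $z^{-3}$.

Our results do not exclude a magnetic intermediate phase in which some diamonds remain singlets.
On the square lattice, such a phase would have to lie in $0.39<\lambda\le0.9756$, contain sites with four triplet diamonds, and satisfy Eq.~(\ref{eq:mag}).
By Eq.~(\ref{eq:F}), it would be ruled out if $\delta(G)/M(G)$ were shown to be smallest only at $G=\Lambda$.
We have shown that the ratio for $\Lambda$ is within $0.0026$ of the minimum, and it would be interesting to close this remaining gap.

\end{document}
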